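\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\Red}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Grid}{Grid}
\DeclareMathOperator{\Geom}{Geom}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\pos}{pos}

\title{Permutations in grid classes are typically polygonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the permuton limit, the fluctuations and the quenched local limit of a large uniform permutation in every monotone grid class, and in every infinite subclass of a geometric grid class. This settles two problems proposed by Borga and Slivken. The permuton limit is carried by finitely many segments and is in general random. Its mass is shared among the components of the row--column graph according to Dirichlet laws, whose parameters depend, for monotone classes, on the number of cycles. Components with two independent cycles can have size $n^{\bm u+o(1)}$ with a uniform random exponent $\bm u$. The main step is a rigidity theorem for the griddings of a typical permutation. As a consequence we characterize, within these families, the classes whose pattern densities and consecutive pattern densities concentrate.
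\end{abstract}

\maketitle

\section{Introduction}

\subsection{Grid classes}
Let $M$ be a matrix with entries in $\{0,1,-1\}$ and no zero row or column. An \emph{$M$-gridding} of a permutation cuts its diagram by horizontal and vertical lines into rectangles, one for each entry of $M$. The points of a rectangle must be increasing if the entry is $1$, decreasing if it is $-1$, and absent if it is $0$. Lines lie at half-integer coordinates, may coincide, and include the four borders. The \emph{monotone grid class} $\Grid(M)$ consists of the permutations that have an $M$-gridding.

A gridding is \emph{geometric} if the points can be moved, preserving their horizontal and vertical orders, onto the increasing or decreasing diagonals of their rectangles, as prescribed by $M$. The permutations with such a gridding form the \emph{geometric grid class} $\Geom(M)$. Both families are basic objects in the structure theory of permutation classes; see \cite{AABRV}.

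We call the rows and columns of $M$ \emph{strips}, and its nonzero entries \emph{cells}. The \emph{row--column graph} has the strips as vertices and the cells as edges. A \emph{component} of $M$ is a connected component $A$ of this graph. Its number of independent cycles is
\[
\beta_A=\#\{\text{cells of }A\}-\#\{\text{strips of }A\}+1 .
\]

\subsection{Limiting shape of random permutations in grid classes}
Bevan expressed the growth rate of $\Grid(M)$ through the spectral radius of the row--column graph \cite{BevMon}, and that of $\Geom(M)$ through a matching polynomial \cite{BevGeo}. He began the study of limit shapes in \cite{BevThesis}. Building on this and on work of Albert and Vatter \cite{AV}, Alshammari and Bevan \cite{AB} found the limit shape of $\Grid(M)$ for \emph{connected} $M$, and it is deterministic. The permuton limit of the $X$-class, a particular geometric grid class, was obtained in \cite{BBFGMP}.

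Borga and Slivken \cite{BS} gave a three-part description of uniform square permutations: a random permuton limit, Brownian fluctuations, and a random quenched local limit. They proposed to obtain such descriptions for monotone grid classes, and for the $X$-class and other geometric grid classes. Following a remark of Janson \cite{Janson}, they also asked when the numbers of occurrences and of consecutive occurrences of patterns are concentrated. We carry out both proposals with no assumption on the matrix, and answer the concentration question for pattern densities in these classes.

\subsection{Main tool: reduced griddings}
A gridded permutation is encoded by one word per strip, so uniform \emph{gridded} permutations are easy to analyze. They can, however, have the wrong limit. Take three cells with signs $1,1,-1$ in direct sum. The increasing part of a uniform gridded permutation has relative size $\mathrm{Beta}(2,1)$ in the limit, while that of a uniform permutation in the class is uniform on $[0,1]$.

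Here the lines between the first two cells can slide. We call such a configuration a \emph{loose seam}, and a gridding without one \emph{reduced}. We prove that, after a normalization of the matrix, this is the only obstruction: two typical reduced griddings of one permutation have their lines within bounded distance of each other. The number of reduced griddings is then tight, and is determined by the points near the lines. Weighting by the inverse of the number of griddings is the strategy that Alshammari and Bevan \cite{AB} used to enumerate connected classes with at most one corner. Our rigidity theorem replaces their case analysis and applies to all matrices.

\subsection{Main results: permuton limits, fluctuations and local limits}

\begin{theorem}\label{thm:main}
Let $\C$ be an infinite permutation class which is either a finite union of monotone grid classes or a subclass of a geometric grid class. Let $\bm\sigma_n$ be uniform among its permutations of size $n$. There are a random matrix $\bm M$, taking finitely many values, and a random probability vector $\bm m=(\bm m_A)$ indexed by its components, such that the following hold jointly.
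\begin{enumerate}
\item The permutation $\bm\sigma_n$ converges in distribution to a permuton $\mu^{\bm M,\bm m}$ carried by finitely many segments, in which the component $A$ has mass $\bm m_A$.
\item Around the segments determined by the actual sizes of the components, the fluctuations on the scale $\sqrt n$ converge to explicit Gaussian processes.
\item The permutation $\bm\sigma_n$ converges in the quenched Benjamini--Schramm sense to $\sum_A\bm m_A\nu_A$, where each $\nu_A$ is a deterministic law on total orders of $\mathbb Z$.
\end{enumerate}
The law of $\bm m$ is a finite mixture of Dirichlet laws, possibly degenerate, with parameters in $\{\frac12,1\}$.
\end{theorem}

The precise statements are Theorems \ref{thm:global}, \ref{thm:fluct} and \ref{thm:local}. In a monotone class, the components of maximal growth rate compete for points according to their numbers of cycles. Trees enter the Dirichlet law with parameter $1$ and unicyclic components with parameter $\frac12$. Next to these, a component with $\beta_A=2$ has $n^{\bm u+o(1)}$ points, where $\bm u$ is uniform on $[0,1]$, and a component with $\beta_A\ge3$ has a tight number of points.

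For example, the proportion of descents can follow a rescaled arcsine law (Example \ref{ex:beta}), and the number of descents can have a random growth exponent (Example \ref{ex:exponent}). In Section \ref{sec:conc} we give criteria for concentration. They show that concentration of the classical pattern densities forces that of the consecutive ones, and that the converse fails.

\subsection{Possible future extensions}
We identify the Dirichlet laws that occur in the mixture, but we have no closed formula for their weights when there are several. The method also does not reach arbitrary subclasses of monotone grid classes. In particular it does not recover the results of \cite{BS}, and it says nothing about classes that are not griddable, such as the $1324$-avoiding permutations.

\subsection*{Notation}
Random objects are printed in bold, and ``with high probability'' means with probability tending to $1$. A \emph{permuton} is a probability measure on $[0,1]^2$ with uniform marginals \cite{HKMRS}. The permuton $\mu_\sigma$ of a permutation of size $n$ spreads mass $1/n$ uniformly on each square $[\frac{i-1}n,\frac in]\times[\frac{\sigma(i)-1}n,\frac{\sigma(i)}n]$. Permutons carry the weak topology.

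We also allow matrix entries $\bullet$, each alone in its row and column, whose rectangle holds at most one point. Such a component is a \emph{dot}, and the other components are \emph{proper}. The atomic decomposition theorem of \cite{AABRV} states that every subclass of a geometric grid class is a finite union of classes $\Geom(M)$ for matrices of this kind. We therefore fix finitely many matrices and work in one of two cases:
\begin{itemize}
\item the \emph{monotone case}, where $\C=\bigcup_M\Grid(M)$;
\item the \emph{geometric case}, where $\C=\bigcup_M\Geom(M)$ and ``gridding'' always means geometric gridding.
\end{itemize}
A gridded permutation includes the choice of its matrix.

\section{Projections for gridded permutations}

\subsection{Words, sides and ends}
For a strip $v$ of a gridded permutation, let $X_v$ be the word listing the cells of the points of $v$, from left to right or from bottom to top. The words determine the gridded permutation. In the monotone case, a family of words on a proper component occurs if and only if each cell $e=uv$ appears equally often in $X_u$ and $X_v$. In both cases, different components are filled independently. We write $n_e$, $n_v$ and $n_A$ for the numbers of points in a cell, a strip and a component.

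A strip $v$ has two \emph{sides}: $v^-$ (left or bottom) and $v^+$ (right or top). A cell $uv$ of sign $\epsilon$ \emph{joins} $u^\eta$ to $v^{\epsilon\eta}$ for $\eta=\pm$. These two pairs of sides meet at the endpoints of its diagonal. The sides of a proper component $A$ thus form a double cover of $A$, whose connected components we call the \emph{ends} of $A$. We call $A$ \emph{orientable} if it has two ends. Each end is then isomorphic to $A$ and contains one side of every strip. Trees are orientable.

The following normalization comes from \cite{AABRV} and \cite{BBR}. We include a proof because we apply it to one component at a time.

\begin{lemma}\label{lem:orient}
Without changing $\C$, we may assume that in the geometric case every proper component is orientable, and that in the monotone case every non-orientable component has $\beta_A\ge2$.
\end{lemma}

\begin{proof}
To \emph{double} a non-orientable component, split each of its strips in two and replace each cell by the two cells along its diagonal. The result is orientable, since the old sides are joined only to old sides. Doubling does not change the union of the diagonals, so it preserves $\Geom(M)$.

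In the monotone case let $A$ be non-orientable with $\beta_A=1$. We must show that every gridding can be refined to the doubled matrix. Through the points of each cell draw the graph of a monotone homeomorphism from its column onto its row. Composing these maps and their inverses around the cycle gives a decreasing homeomorphism of an interval, which has a fixed point. Transport this point to all strips of $A$, and cut each strip there. A point of the permutation lying on a cut lies on the cuts of both its strips, and may be assigned to either half of its cell.
\end{proof}

We assume this normalization from now on. In the geometric case, choose one end of each proper component, and \emph{read} each strip starting from its side in that end. A filling of $A$ by monotone cells is geometric exactly when its points have a linear order that induces the reading order in every strip. Indeed, such an order records the positions of the points along their diagonals. Hence the gridded permutations on $A$ correspond to \emph{traces}, that is, words in the cells of $A$ modulo commutation of cells that share no strip \cite{AABRV,BevGeo}.

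\subsection{A single component}\label{sec:single}
We attach to each proper component $A$ a growth rate $\gamma_A$, an exponent $r_A$, a probability vector $(\alpha_e)$ on its cells, and a continuous centered Gaussian process $\bm Z^A=(\bm Z_{v,e})_{v\in e}$ on $[0,1]$. In both cases we put
\[
w_v=\sum_{e\ni v}\alpha_e,\qquad p_v(e)=\alpha_e/w_v .
\]
For any other vector $(\xi_e)$ indexed by cells we write $\xi_v=\sum_{e\ni v}\xi_e$.

\emph{Monotone case.} Let $\lambda$ be the spectral radius of $A$. Let $\psi$ be its Perron eigenvector, normalized so that $\psi_v^2$ sums to $1$ over the columns, and hence also over the rows. Set
\[
\gamma_A=\lambda^2,\qquad r_A=\beta_A,\qquad \alpha_{uv}=\psi_u\psi_v/\lambda .
\]
These are the proportions found in \cite{AV,AB}. Let $\bm\xi$ be the Gaussian vector on $\{\sum_e\xi_e=0\}$ with density proportional to $\exp(-\mathcal Q/2)$, where
\[
\mathcal Q(\xi)=\sum_v\sum_{e\ni v}\big(\xi_e-p_v(e)\xi_v\big)^2/\alpha_e .
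\]
If $\mathcal Q(\xi)=0$, then $\xi_e/\alpha_e$ is constant on the connected graph $A$. So $\mathcal Q$ is positive definite on this hyperplane. Independently of $\bm\xi$, and independently for each strip $v$, let $(\bm B_{v,e})_{e\ni v}$ be a Brownian bridge with
\[
\E[\bm B_{v,e}(s)\bm B_{v,f}(t)]=p_v(e)\big(\delta_{ef}-p_v(f)\big)\,(\min(s,t)-st).
\]
We set
\begin{equation}\label{eq:Zmon}
\bm Z_{v,e}(t)=t\,\bm\xi_e+\sqrt{w_v}\,\bm B_{v,e}(t).
\end{equation}

\emph{Geometric case.} Let $\chi_A(z;\theta)=\sum_{F}\prod_{e\in F}(-z\exp\theta_e)$, where $F$ runs over the matchings of $A$, and let $\rho(\theta)$ be its least positive root. Set $\gamma_A=1/\rho(0)$ and $r_A=0$. Let $\alpha$ be the gradient of $-\log\rho$ at $0$, and let $\bm W=(\bm W_e)$ be a Brownian motion whose covariance is the Hessian of $-\log\rho$ at $0$. If $v$ is read from $v^-$, we set
\begin{equation}\label{eq:Zgeo}
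\bm Z_{v,e}(t)=\bm W_e(t)-p_v(e)\big(\bm W_v(t)-t\bm W_v(1)\big).
\end{equation}
If $v$ is read from $v^+$, we use the same formula with $\bm W(1)-\bm W(1-t)$ in place of $\bm W(t)$.

\medskip
For a gridded permutation with $n_A$ points on $A$, let $\ct_{v,e}(t)$ count the letters $e$ among the first $\lfloor tn_v\rfloor$ letters of $X_v$. Its \emph{counting process} is
\[
\big(n_A^{-1/2}(\ct_{v,e}(t)-n_A\alpha_et)\big)_{v\in e,\ t\in[0,1]} .
\]
Convergence of processes refers to the uniform norm. The \emph{$R$-boundary} consists of the first $R$ and the last $R$ letters of every word.

\begin{definition}
The word $X_v$ is \emph{$K$-mixed} if, for all $\ell\ge K$, every factor of length $\ell$ lying within its first or its last $\exp\sqrt\ell$ letters contains every cell of $v$.
\end{definition}

\begin{proposition}\label{prop:one}
Let $h_A(n)$ be the number of gridded permutations of size $n$ on a proper component $A$, and choose one of them uniformly. All $\alpha_e$ are positive, and the following hold as $n\to\infty$.
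\begin{enumerate}
\item[(a)] We have $h_A(n)\sim c_A\gamma_A^n\,n^{-r_A/2}$ for some $c_A>0$.
\item[(b)] For each $R$, the $R$-boundary and the counting process converge jointly in distribution to independent limits. The limit of the counting process is $\bm Z^A$.
\item[(c)] We have $\lim_{K\to\infty}\liminf_n\P(\text{all words are $K$-mixed})=1$.
\item[(d)] For each strip $v$ there is a stationary sequence $\bm\Xi_v$ such that the frequency of each factor in $X_v$ converges in probability to its probability under $\bm\Xi_v$. In the monotone case $\bm\Xi_v$ is i.i.d.\ with law $p_v$.
\item[(e)] In the geometric case, each fixed gridded permutation on $A$ is contained in the random one with high probability. For each $L$, the smallest prefix of the trace containing the first $L$ points of every strip has tight size, and likewise for suffixes.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof in the monotone case]
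We have $w_v=\psi_v^2$, so $p_u(e)p_v(e)=\lambda^{-2}$ for $e=uv$. The number of gridded permutations with cell sizes $(n_e)$ is therefore
\[
\prod_v\binom{n_v}{(n_e)_{e\ni v}}=\lambda^{2n}\prod_v\P\big(\mathrm{Multinomial}(n_v,p_v)=(n_e)_{e\ni v}\big).
\]
Suppose $A$ has $k$ cells and $l$ strips, and write $n_e=n\alpha_e+\sqrt n\,\xi_e$. By Stirling's formula the last product is asymptotic to a constant times $n^{-(2k-l)/2}\exp(-\mathcal Q(\xi)/2)$, uniformly for bounded $\xi$.

Each multinomial probability is at most $\exp(-n_vH_v)$, where $H_v$ is the relative entropy of $(n_e/n_v)_{e\ni v}$ with respect to $p_v$. Pinsker's inequality and the positivity of $\mathcal Q$ give $\sum_vn_vH_v\ge c|\xi|^2$. So the terms with some $n_e<n\alpha_e/2$ are exponentially negligible. In the other terms, Stirling's formula improves the bound by a factor $O(n^{-(2k-l)/2})$. We may thus sum over the $(k-1)$-dimensional lattice by dominated convergence. This proves (a), and shows that the rescaled cell sizes converge to $\bm\xi$.

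Given the cell sizes, the words are independent uniform arrangements of their letters. Uniformly for bounded $\xi$, the boundary letters are asymptotically independent with laws $p_v$. Given them too, the remaining letters are again uniformly arranged, and the invariance principle for sampling without replacement \cite{Bill} yields \eqref{eq:Zmon}. This proves (b).

When all $n_e\ge n\alpha_e/2$, a given factor of length $\ell$ misses a given letter with probability at most $e^{-c\ell}$. A union bound proves (c). Two disjoint factors of fixed length are asymptotically independent, so (d) follows from Chebyshev's inequality.
\end{proof}

Limit theorems for uniform traces are known in greater generality; see \cite{AGJM}. The form we need follows from a renewal decomposition.

\begin{proof}[Proof in the geometric case]
Write $\chi_A(z)=\chi_A(z;0)$ and $\rho=\rho(0)$. Traces have generating function $1/\chi_A$ \cite{CF}. Fix a cell $e_0=uv$. Deleting vertices from a connected graph strictly increases the least positive root of $\chi$ \cite[Chapter 6]{Godsil}. Hence $\chi_{A-e_0}=\chi_A+z\chi_{A-u-v}$ is positive on $[0,\rho]$. So the series of traces without $e_0$ has radius of convergence greater than $\rho$.

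A \emph{block} is a trace with exactly one letter $e_0$, which comes last in every word representing it. Every trace factors uniquely as $x_1\cdots x_Ny$, where the $x_i$ are blocks and $y$ has no $e_0$: the block $x_1$ is the smallest prefix containing an $e_0$. The series $\Pi(z)$ of blocks converges beyond $\rho$, and $\chi_A=(1-\Pi)\chi_{A-e_0}$, so $\Pi(\rho)=1$. Thus the weights $\rho^{|x|}$ define a law on blocks with exponential tails. There is a block of length one. Every cell occurs in some block, as one sees by following a path of cells to $e_0$.

Take i.i.d.\ blocks with this law, and let $q_j$ be the probability that the partial sums of their lengths hit $j$. By the renewal theorem $q_j$ has a positive limit. Since $\rho^nh_A(n)=\sum_y\rho^{|y|}q_{n-|y|}$, we get (a). We also see that $y$ is tight. Given $y$, the blocks are i.i.d.\ conditioned on an event of probability bounded below, and their order can be reversed without changing their law.

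For (b), fix $H$. By the renewal theorem, the first $H$ blocks, the last $H$ blocks and $y$ converge jointly in total variation. They determine the $R$-boundary with probability close to $1$ when $H$ is large. Given them, the other blocks are i.i.d.\ conditioned to hit a total length $n-O(1)$. Up to the first passage over $(1-\eps)n$, the density of this conditioned law is a ratio of two values of $q$, and tends to $1$ in probability. Tightness on all of $[0,1]$ survives the conditioning.

By the invariance principle for renewal reward processes \cite{Bill}, the number of letters $e$ among the first $\lfloor\tau n\rfloor$ letters of the concatenation is therefore $n\alpha_e\tau+\sqrt n(\bm W_e(\tau)+o(1))$ in distribution, independently of the boundary. To identify the drift and covariance, let $N(x)$ be the vector of letter counts of $x$, and differentiate twice the identity $\sum_x\rho(\theta)^{|x|}e^{\theta\cdot N(x)}=1$, valid near $\theta=0$. In particular $\alpha_e>0$. A fraction $t$ of the strip $v$ has been read at time
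\[
\tau=t-\frac{\bm W_v(t)-t\bm W_v(1)+o(1)}{w_v\sqrt n}.
\]
Substituting this time gives \eqref{eq:Zgeo}.

For (c), consider the i.i.d.\ blocks that meet $v$. The total length from any one of them through the next block containing a given cell $e\ni v$ has an exponential tail. So mixing fails at length $\ell$, from the starting side, with probability $O(\exp(\sqrt\ell-c\ell))$. Conditioning multiplies this by a bounded factor. The other side is treated by reversing the order of the blocks and using the tightness of $y$.

Part (d) is the law of large numbers for regenerative sequences. Here $\bm\Xi_v$ is the stationary version of the concatenation of the subwords of i.i.d.\ blocks in $v$, written from $v^-$ to $v^+$. Part (e) holds because every fixed word is a subsequence of the first $H$ blocks, and of the last $H$ blocks, with probability close to $1$ for large $H$.
\end{proof}

\section{From gridded permutations to uniform permutations}

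\subsection{Seams}
Two sides \emph{face} each other if they are $v^+$ and $v_1^-$, where $v$ and $v_1$ are parallel strips and $v$ comes first. Their \emph{gap} is the union of the strips strictly between $v$ and $v_1$.

\begin{definition}
Let $A$ and $A^*$ be distinct proper components of a matrix, with $A$ orientable. A \emph{seam} from $A$ to $A^*$ is a sign-preserving isomorphism $b\mapsto b^*$ from an end of $A$ onto an end of $A^*$, such that each $b$ faces $b^*$ across a gap containing no strip of $A$ or $A^*$.

To \emph{close} the seam in a gridded permutation, move the lines so that the strip of each $b^*$ absorbs the gap and the strip of $b$. The seam is \emph{loose} if $A$ and $A^*$ are nonempty and closing it gives a gridding. A gridding with no loose seam is \emph{reduced}.
\end{definition}

Closing a loose seam empties $A$ and puts no point in an empty component. Hence every permutation in $\C$ has a reduced gridding. Let $\Red_n$ be the set of reduced gridded permutations of size $n$, over all our matrices.

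\subsection{The sizes of the components}
The \emph{support} of a gridded permutation is its set of nonempty components. A support $S$ is \emph{feasible} if it contains a proper component and is the support of some reduced gridded permutation. Let $\gamma_S$ be the largest $\gamma_A$ for $A\in S$ proper, and put
\[
S_1=\{A\in S:\gamma_A=\gamma_S,\ r_A\le1\},\qquad S_2=\{A\in S:\gamma_A=\gamma_S,\ r_A=2\}.
\]
We associate with $S$ one or several \emph{active sets} $J$. Each comes with an \emph{order} $f_J(n)$ and a random vector $\bm m^J$ of masses.
\begin{enumerate}
\item[I.] If $S_1\neq\emptyset$, then $J=S_1\cup S_2$ and
\[
f_J(n)=\gamma_S^n\,n^{-1+\sum_{A\in S_1}(1-r_A/2)}(\log n)^{|S_2|}.
\]
The vector $\bm m^J$ is Dirichlet on $S_1$ with parameters $1-r_A/2$.
\item[II.] If $S_1=\emptyset\ne S_2$, then $J=S_2$ and $f_J(n)=\gamma_S^n\,n^{-1}(\log n)^{|S_2|-1}$. The vector $\bm m^J$ gives mass $1$ to a uniform element of $J$.
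\item[III.] Otherwise $J=\{A\}$, where $A$ is any component minimizing $r_A$ among those with $\gamma_A=\gamma_S$. Here $f_J(n)=\gamma_S^n\,n^{-r_A/2}$ and $\bm m^J_A=1$.
\end{enumerate}
All other masses are zero. For $A\in J$ set $\bm u^J_A=1$ if $\bm m^J_A>0$, and let the remaining $\bm u^J_A$ be independent and uniform on $[0,1]$. Only type I occurs in the geometric case.

Any two orders are equal or have ratio tending to $0$ or $\infty$. A pair $(M,J)$ is \emph{leading} if $J$ is an active set of a feasible support of $M$, and $f_J$ is maximal among all such pairs.

In a gridded permutation of size $n$, call a component \emph{large} if it has at least $\log^3n$ points. Its cells and strips are then also called large. The \emph{stratum} of the gridded permutation is the triple $(M,J,s)$, where $J$ is the set of large components and $s$ is the gridded permutation formed by the other components.

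\begin{lemma}\label{lem:sizes}
Let $S$ be feasible, with an active set $J$. There are $\Theta(f_J(n))$ gridded permutations of size $n$ with support $S$. For a uniform one, the large components form an active set with high probability, and $|s|$ is tight.

For each fixed $s$ with support $S\setminus J$, the stratum $(M,J,s)$ has $(C_J+o(1))\gamma_S^{-|s|}f_J(n)$ elements of size $n$, where $C_J>0$. For a uniform one,
\begin{equation}\label{eq:sizes}
\Big(\frac{\bm n_A}n,\frac{\log\bm n_A}{\log n}\Big)_{A\in J}\xrightarrow{\ d\ }(\bm m^J_A,\bm u^J_A)_{A\in J}.
\end{equation}
\end{lemma}

\begin{proof}
The number in question is $\gamma_S^n\sum\prod_{A\in S}\gamma_S^{-n_A}h_A(n_A)$, summed over positive $n_A$ with total $n$. A dot contributes only for $n_A=1$.

Split the sum according to a component $A$ of largest size. By Proposition \ref{prop:one}(a), its factor is $O(n^{-r_A/2})$, and is exponentially small if $\gamma_A<\gamma_S$. Sum the factor of each other component $A'$ freely over $[1,n]$. This gives $O(n^{1-r_{A'}/2})$ for $A'\in S_1$, $O(\log n)$ for $A'\in S_2$, and a convergent series otherwise. The total is $O(f_J(n))$. The contribution of $A$ is $o(f_J(n))$ unless $A\in S_1$ in type I, $A\in S_2$ in type II, or $\{A\}$ is active in type III.

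The same estimate applies to the terms in which a component other than the largest
\begin{itemize}
\item lies in $S_1$ and has size less than $\eps n$, or
\item lies in $S_2$ and has size outside $[n^\eps,n^{1-\eps}]$, or
\item lies outside $S_1\cup S_2$ and has size greater than $1/\eps$.
\end{itemize}
It shows that their sum, divided by $f_J(n)$, tends to $0$ as $n\to\infty$ and then $\eps\to0$. In the remaining terms we use Proposition \ref{prop:one}(a) for the large components. The sum over $S_1$ becomes a Riemann sum for the Dirichlet integral. Each component of $S_2$ other than the largest contributes a harmonic sum, under which $\log n_A/\log n$ is asymptotically uniform. In type II every choice of the largest component gives the same constant $\prod_{A\in J}c_A$.
\end{proof}

A stratum $(M,J,s)$ is \emph{leading} if $J$ is an active set of maximal order for its support, and some reduced gridded permutation $g_0$ with this support agrees with $s$ outside $J$. Every leading pair belongs to a leading stratum.

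\begin{lemma}\label{lem:reduced}
In a leading stratum, a proportion $1-o(1)$ of the elements of size $n$ are reduced. The stratum of a uniform element of $\Red_n$ converges in distribution, to a law that charges exactly the leading strata.
\end{lemma}

\begin{proof}
If closing a seam gives a gridding, it still does so after points are deleted. In the geometric case, an element of the stratum contains $g_0$ with high probability, by Proposition \ref{prop:one}(e). It is then reduced.

In the monotone case, the failure to close a seam of $g_0$ is witnessed by at most two points. With high probability each large component contains all gridded permutations of size at most two on that component, by Proposition \ref{prop:one}(d). So all the witnesses are present. The second assertion follows from the first and Lemma \ref{lem:sizes}.
\end{proof}

\begin{remark}
In the geometric case a failure is witnessed by at most two points or by a shortest directed cycle in the union of the reading orders. Such a cycle has at most two points in each strip. In both cases, therefore, the feasible supports and the leading pairs can be found by a finite search.
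\end{remark}

\subsection{Rigidity of regular griddings}

\begin{definition}
An element of $\Red_n$ is \emph{$K$-regular} if it lies in a leading stratum with $|s|\le K$, each large cell has at least $2\log^3n$ points, and the word of each large strip is $K$-mixed.
\end{definition}

Let $\delta(K)$ be the limit superior of the proportion of elements of $\Red_n$ that are not $K$-regular. Proposition \ref{prop:one} and Lemmas \ref{lem:sizes} and \ref{lem:reduced} show that $\delta(K)\to0$ as $K\to\infty$.

The \emph{depth} of a point from a side of its strip is its rank in the strip, counted from that side. Suppose that a large cell of a $K$-regular gridding joins the sides $b$ and $c$, and that one of its points has depths $d_b$ and $d_c$ from them. Then
\begin{equation}\label{eq:depth}
d_b\le\max(L_0,d_c^2),
\end{equation}
where $L_0$ depends only on $K$. Indeed, if $d_b$ is large, mixing shows that the cell occurs at least $\lfloor d_b/\lceil\log^2d_b\rceil\rfloor\ge\sqrt{d_b}$ times among the $d_b$ letters nearest to $b$. All these points have depth at most $d_c$ from $c$.

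Two griddings of a permutation, possibly for different matrices, are \emph{$D$-close} if each line of either is within distance $D$ of a parallel line of the other. The next result is the core of the paper.

\begin{theorem}\label{thm:rigid}
For every $K$ there is $D$ such that, for large $n$, any two $K$-regular griddings of the same permutation of size $n$ are $D$-close.
\end{theorem}

\begin{proof}
Otherwise there is a sequence of pairs $(g,g')$ of $K$-regular griddings in which some line of $g'$ has distance tending to infinity from the parallel lines of $g$. We pass to subsequences whenever a choice ranges over a finite set. Call a side of a large strip of $g'$ \emph{deep} if its distance from the parallel lines of $g$ tends to infinity. Every line of $g'$ is within $K$ of a side of a large strip, so a deep side exists. Let $E$ be the end containing it. We will show that $E$ belongs to a loose seam of $g'$.

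\medskip
\emph{Step 1: all sides of $E$ are deep, and $E$ covers a component of $g$.}
Let $b$ be a deep side of the strip $v'$, at distance $d\to\infty$ from the parallel lines of $g$. It lies inside a large strip $v$ of $g$. Let $I_b$ be the set of the $\ell=\lceil2\log^2d\rceil$ points of $v'$ nearest to $b$. The strip $v'$ has that many points, since $d\le n$. They form a factor of $X_v$ within $2d\le\exp\sqrt\ell$ letters of one of its extremities. Hence $I_b$ meets every $g$-cell of $v$. By the mixing of $g'$, it also contains at least $\sqrt\ell$ points of every $g'$-cell of $v'$.

Let $e'$ be a $g'$-cell of $v'$, joining $b$ to $c$. By \eqref{eq:depth} for $g'$, the points of $e'\cap I_b$ have depth at most $\ell^2$ from $c$. Take the one nearest to $b$, and let $e=vu$ be its $g$-cell. This point has depth at least $d/2$ from both sides of $v$. By \eqref{eq:depth} for $g$, it has depth at least $\sqrt{d/2}$ from both sides of $u$. As $\ell^2=o(\sqrt d)$, the side $c$ is deep and lies inside $u$, and all of $e'\cap I_b$ lies in $e$. In particular $e$ and $e'$ have the same sign.

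By connectivity all sides of $E$ are deep. Put $\varphi(b)=v$, and send the edge $bc$ of $E$ to $e$. This is consistent at $b$ and $c$, because $e$ is the $g$-cell of the point of $e'$ nearest to both sides. The edges at $b$ are mapped onto the cells of $v$, since $I_b$ meets all these cells. They are also mapped injectively. Indeed, two distinct cells $e_1',e_2'$ of $v'$ occur in $I_b$ in the order $e_1',e_2',e_1'$, and three such points are not monotone.

So $\varphi$ is a covering map from $E$ onto a large component $A_0$ of $g$. As it preserves signs, it lifts to a graph homomorphism $\tilde\varphi$ from $E$ to an end of $A_0$, given by $\tilde\varphi(v'^\eta)=v^\eta$. The same conclusions hold for every end that contains a deep side.

\medskip
\emph{Step 2: the sides facing $E$ form an end.}
More than $K$ points lie beyond a deep side $b$, so there is a next large strip of $g'$ in that direction. Let $b^*$ be its side facing $b$. The gap holds at most $K$ points. Thus $b^*$ is deep, $\varphi(b^*)=\varphi(b)$, and $b^{**}=b$.

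Let $e'$ join $b$ to $c$, with image $e$. Let $e''$ be the cell at $b^*$ with image $e$, and let it join $b^*$ to $c''$. We claim that $c''=c^*$. By symmetry suppose that $b$ is the right side of a column and that $e$ is increasing. Then $c$ is the top of a row $u'$, and $c''$ is the bottom of a row $u''$.

Let $P$ be the last point of $e'$ and $Q$ the first point of $e''$. Both lie in $e$, so $Q$ is above $P$. By mixing, at most $3K$ points lie horizontally between them. Again by mixing, $P$ is within $K$ of the top of $u'$ and $Q$ is within $K$ of the bottom of $u''$. Hence $u''$ is strictly above $u'$. By Step 1 at $c^*$, the row of $c^*$ contains unboundedly many points of $e$. If this row were not $u''$, these points would lie between $P$ and $Q$, which is impossible. This proves the claim. So $b\mapsto b^*$ is a sign-preserving isomorphism from $E$ onto an end $E^*$.

Now let $T$ be a point in the gap between $b$ and $b^*$. It belongs to some $g$-cell $e$ of $\varphi(b)$. Choose $e'$ at $b$ with image $e$, and keep the notation above. Since $P$, $T$ and $Q$ all lie in $e$, the point $T$ is between $P$ and $Q$ in both coordinates. Its $g'$-component is not large, so it lies in the gap between $c$ and $c^*$. Thus every point of a gap lies in the crossing of two gaps corresponding to an edge of $E$. Moreover, the cell $e'$, the points of this crossing and the cell $e''$ form a single monotone sequence.

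\medskip
\emph{Step 3: the ends $E$ and $E^*$ belong to different components.}
Suppose that both belong to $A'$. The leftmost side of $A'$ faces no side of $A'$, so it is not in $E\cup E^*$. Hence $A'$ is orientable and $E=E^*$. Then $\tilde\varphi(b)$ and $\tilde\varphi(b^*)$, which are the two sides of one strip, lie in the same end. So $A_0$ is not orientable. By Lemma \ref{lem:orient}, we are in the monotone case and $\beta_{A_0}\ge2$.

The graph $A'\cong E$ covers $A_0$ with degree at least $2$, because $\varphi(b)=\varphi(b^*)$. Therefore $\beta_{A'}-1\ge2(\beta_{A_0}-1)$, and so $\beta_{A'}>\beta_{A_0}\ge2$. The active set of $g'$ is then of type III, and the subexponential factor of its order is $n^{-\beta_{A'}/2}$. The active set of $g$ contains $A_0$, so the subexponential factor of its order is at least $n^{-\beta_{A_0}/2}$. This is a contradiction, since both strata are leading.

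\medskip
\emph{Step 4: the seam is loose.}
Let $A'$ and $A''$ be the components of $E$ and $E^*$. The leftmost side of $A'\cup A''$ is not in $E\cup E^*$, so one of the two components, say $A'$, is orientable. Thus $b\mapsto b^*$ is a seam. By Step 2, closing it produces monotone cells of the right signs and no point outside a cell.

In the geometric case we also need a linear order. Since $\tilde\varphi(E)$ lies in one end of $A_0$, the passage from $b$ to $b^*$ follows the reading direction of $A_0$ for all $b\in E$, or opposes it for all $b\in E$. List the points of $A'$ towards $E$, then the points of the gaps in the order of $A_0$ or its reverse, then the points of $A''$ away from $E^*$. This order shows that the closed gridding is geometric.

So $g'$ has a loose seam, although it is reduced.
\end{proof}

\subsection{The number of reduced griddings}
For $g\in\Red_n$, let $\kappa(g)$ be the number of elements of $\Red_n$ with the same underlying permutation.

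\begin{proposition}\label{prop:kappa}
For every $\eps>0$ there are an integer $R$ and a function $F\ge1$ of the stratum and of the $R$-boundaries of the large components such that, for $\bm g$ uniform in $\Red_n$,
\[
\limsup_n\P\big(\kappa(\bm g)\ne F(\bm g)\big)\le\eps .
\]
In particular $\kappa(\bm g)$ is tight.
\end{proposition}

\begin{proof}
The number of griddings $D$-close to a given one is bounded in terms of $D$. Choose $K_0$ with $\delta(K_0)<\eps/4$. By Theorem \ref{thm:rigid}, a large permutation has at most $C_0$ griddings that are $K_0$-regular, for some constant $C_0$. Choose $K\ge K_0$ with $C_0\delta(K)<\eps/4$. Each element of $\Red_n$ that is not $K$-regular shares its permutation with at most $C_0$ elements that are $K_0$-regular. So, outside an event of probability at most $\eps/2+o(1)$, \emph{all} reduced griddings of the permutation of $\bm g$ are $K$-regular. Let $D\ge\max(K,2)$ be given by Theorem \ref{thm:rigid} for this $K$.

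Let $g$ be $K$-regular. Call a point \emph{outer} if it has depth at most $D$ from a side of one of its strips, and \emph{inner} otherwise. There are boundedly many outer points, and they include the points of $s$. A \emph{neighbor} of $g$ is a gridding $g'$ of the same permutation such that
\begin{itemize}
\item $g'$ is $D$-close to $g$;
\item $g'$ lies in a leading stratum $(M',J',s')$ with $|s'|\le K$;
\item every large cell of $g'$ contains an inner point.
\end{itemize}
Every $K$-regular gridding of the permutation is a neighbor. By Lemma \ref{lem:reduced}, the finitely many strata involved contain only $o(|\Red_n|)$ non-reduced elements. Each of these is a neighbor of boundedly many griddings. Hence $\kappa(\bm g)$ equals the number of neighbors, outside an event of probability at most $\eps/2+o(1)$.

It remains to compute the number of neighbors from the boundaries. A candidate $g'$ is specified by a matrix and by the offsets of its lines from those of $g$. As it is $D$-close to $g$, the inner points of a large strip of $g$ lie in one strip of $g'$, and distinct strips give distinct strips. The same then holds for cells.

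By \eqref{eq:depth}, an outer point of a large cell has depth at most $L=\max(L_0,D^2)$ from a side in each of its two strips. Keep the points of $s$ and the first and last $2L$ points of each large cell. By \eqref{eq:depth}, this gridded permutation is determined by $s$ and the $4L^2$-boundaries. An omitted point has the same $g'$-cell, and the same position relative to every outer point, as the points of ranks $L+1,\dots,2L$ in its cell. So the kept points decide whether $g'$ satisfies the conditions on cells in the definition of a gridding. For large $n$ they also determine its stratum, since its large components are those that receive inner points. They decide the third condition as well. This finishes the monotone case.

In the geometric case, write the trace on each large component $A$ of $g$ as $t_1t_2t_3$. Here $t_1$ is the smallest prefix containing the first $L$ points of every strip, and $t_3$ is the smallest suffix containing the last $L$. By Proposition \ref{prop:one}(e) we can choose $R\ge4L^2$ so that all these prefixes and suffixes have size at most $R$, outside an event of probability at most $\eps/2$. They are then disjoint and determined by the $R$-boundaries.

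Suppose that $g'$ has passed the tests above. Its large components correspond bijectively to those of $g$, by isomorphisms of signed graphs. Let $A'$ correspond to $A$, with the same reading directions. The points of $t_2$ are inner, meet every cell of $A'$, and are consecutive in every strip. By monotonicity, any other point of $A'$ precedes them in both its strips or follows them in both. So the filling of $A'$ is a concatenation $t_1't_2t_3'$, and it is geometric if and only if $t_1'$ and $t_3'$ are. These two parts consist of points of $s$ and of the bounded prefixes and suffixes. Hence this last condition is also determined by the stratum and the $R$-boundaries.
\end{proof}

We can now pass to the uniform measure on the class. From here on, $\bm\sigma_n$ is uniform among the permutations of size $n$ in $\C$, and $\bm g_n$ is a uniformly chosen reduced gridding of $\bm\sigma_n$. Let $(\bm M_n,\bm J_n,\bm s_n)$ be its stratum.

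\begin{theorem}\label{thm:transfer}
The size $|\bm s_n|$ is tight, and $(\bm M_n,\bm J_n)$ converges in distribution to a pair $(\bm M,\bm J)$ whose possible values are exactly the leading pairs. Conditionally on $(\bm M_n,\bm J_n)$ being a given leading pair $(M,J)$, the following hold jointly.
\begin{enumerate}
\item The sizes of the large components satisfy \eqref{eq:sizes}.
\item Their counting processes converge to the processes $\bm Z^A$, $A\in J$, which are independent of each other and of $(\bm m^J,\bm u^J)$.
\item The factor frequencies of their words converge as in Proposition \ref{prop:one}(d).
\end{enumerate}
\end{theorem}

\begin{proof}
First let $\bm g$ be uniform in $\Red_n$. By Lemma \ref{lem:reduced}, its law given a leading stratum is within $o(1)$ in total variation of the uniform law on that stratum. Under the latter, the large components are independent and uniform given their sizes. So Lemma \ref{lem:sizes} and Proposition \ref{prop:one} give all the assertions for $\bm g$. They also show that, given $(M,J)$, the quantities in (1) and (2) are asymptotically independent of $s$ and of the $R$-boundaries.

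Let $\Phi$ be a bounded continuous function of these quantities, and let $\bar\Phi$ be its mean under the asserted limit. Let $\mathbf 1_{M,J}$ indicate that $\bm g$ has matrix $M$ and set of large components $J$. For $F$ as in Proposition \ref{prop:kappa} we obtain
\[
\E\big[F^{-1}\mathbf 1_{M,J}\Phi\big]\longrightarrow a_F(M,J)\,\bar\Phi,
\]
where $a_F(M,J)$ does not depend on $\Phi$. Since $|\kappa^{-1}-F^{-1}|\le\mathbf 1_{\kappa\ne F}$, we may let $\eps\to0$. The numbers $a_F(M,J)$ then converge to some $a(M,J)$, and
\[
\E\big[\kappa^{-1}\mathbf 1_{M,J}\Phi\big]\longrightarrow a(M,J)\,\bar\Phi .
\]
For a leading pair we have $a(M,J)>0$, because $\kappa$ is tight. Finally, the law of $\bm g_n$ has density $\kappa^{-1}/\E[\kappa^{-1}]$ with respect to that of $\bm g$. This proves the convergence of $(\bm M_n,\bm J_n)$, as well as (1) and (2). The density is bounded, so (3) and the tightness of $|\bm s_n|$ also carry over.
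\end{proof}

We write $\bm m$ for a vector which, given $(\bm M,\bm J)=(M,J)$, has the law of $\bm m^J$.

\section{Global behavior}
Let $m$ be a probability vector on the proper components of $M$. Give each strip $v$ of a component $A$ the width $m_Aw_v$, and give dots width zero. This divides $[0,1]^2$ into rectangles indexed by the entries of $M$. For each cell $e$ of $A$, spread mass $m_A\alpha_e$ uniformly on the increasing or decreasing diagonal of its rectangle, according to the sign of $e$. The resulting measure $\mu^{M,m}$ is a permuton, because $w_v=\sum_{e\ni v}\alpha_e$. It depends continuously on $m$.

\begin{theorem}\label{thm:global}
The permuton $\mu_{\bm\sigma_n}$ converges in distribution to $\mu^{\bm M,\bm m}$.
\end{theorem}

\begin{proof}
We use Theorem \ref{thm:transfer}. All error terms are in probability. A large cell $e$ of $A$ has $\bm n_A\alpha_e+o(n)$ points, and a large strip $v$ has $\bm n_Aw_v+o(n)$ points. The other cells have a tight number of points. Uniformly in $t$, the first $\lfloor t\bm n_v\rfloor$ letters of $X_v$ include $t\bm n_e+o(n)$ letters $e$. Applying this in the row and in the column of $e$ shows that the points of $e$ are asymptotically equidistributed along the diagonal of its rectangle. The theorem now follows from \eqref{eq:sizes} and the continuity of $m\mapsto\mu^{M,m}$.
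\end{proof}

\section{Fluctuations}
Let $e$ be a large cell of a component $A$, and let $v$ be its row or its column. Let $\pos_{v,e}(j)$ be the position in $X_v$ of the $j$-th letter $e$, with $\pos_{v,e}(0)=0$. If $e$ lies in column $v$ and row $u$, its $j$-th point from the left has coordinates
\[
\big(\pos_{v,e}(j),\pos_{u,e}(j)\big)\quad\text{or}\quad\big(\pos_{v,e}(j),\pos_{u,e}(n_e+1-j)\big)
\]
within its rectangle, according to whether $e$ is increasing or decreasing.

\begin{theorem}\label{thm:fluct}
Condition on $(\bm M_n,\bm J_n)$ being a given leading pair. Jointly over all large cells and their strips, and jointly with the convergences of Theorem \ref{thm:transfer},
\[
\left(\frac{\pos_{v,e}(\lfloor t\bm n_e\rfloor)-\bm n_Aw_vt}{\sqrt{\bm n_A}}\right)_{t\in[0,1]}\xrightarrow{\ d\ }(\bm Y_{v,e}(t))_{t\in[0,1]} .
\]
Different components have independent limits. In the monotone case,
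\[
\bm Y_{v,e}(t)=t\,\bm\xi_v-\frac{\sqrt{w_v}}{p_v(e)}\,\bm B_{v,e}(t).
\]
In the geometric case, with the convention on reading directions used in \eqref{eq:Zgeo},
\[
\bm Y_{v,e}(t)=\bm W_v(t)-\frac{\bm W_e(t)-t\bm W_e(1)}{p_v(e)} .
\]
\end{theorem}

\begin{proof}
By Skorokhod's representation theorem, we may assume that the counting processes converge uniformly and that $\bm n_A\to\infty$, almost surely. Put $\tau=\pos_{v,e}(\lfloor t\bm n_e\rfloor)/\bm n_v$, so that $\ct_{v,e}(\tau)=\lfloor t\ct_{v,e}(1)\rfloor$. This equation first gives $\tau-t\to0$ uniformly. Since $\bm Z_{v,e}$ is continuous, it then gives
\[
\tau=t-\frac{\bm Z_{v,e}(t)-t\bm Z_{v,e}(1)+o(1)}{\alpha_e\sqrt{\bm n_A}} .
\]
Multiply by $\bm n_v=\bm n_Aw_v+\sqrt{\bm n_A}\big(\sum_{f\ni v}\bm Z_{v,f}(1)+o(1)\big)$. The rescaled position converges to
\[
t\sum_{f\ni v}\bm Z_{v,f}(1)-\frac{\bm Z_{v,e}(t)-t\bm Z_{v,e}(1)}{p_v(e)} .
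\]
It remains to substitute \eqref{eq:Zmon} or \eqref{eq:Zgeo}.
\end{proof}

\begin{example}[The $X$-class]
Here $M$ is the $2\times2$ matrix whose diagonals form an $X$, and we are in the geometric case. Number the cells $1,2,3,4$ cyclically, and read all strips from the border inwards. We have $\chi(z)=1-4z+2z^2$ and $p_v(e)=\frac12$. For a point of arm $1$, consider the difference between its distances to the two nearest borders. By Theorem \ref{thm:fluct} this difference, divided by $\sqrt n$, converges up to sign to $\bm W_2-\bm W_4$. Arm $3$ gives the same process, and arms $2$ and $4$ give $\bm W_1-\bm W_3$.

For $\theta=(x,y,-x,-y)$ we have $\chi(z;\theta)=1-2z(\cosh x+\cosh y)+2z^2$. Hence
\[
-\log\rho(\theta)=\log(2+\sqrt2)+\frac{x^2+y^2}{2\sqrt2}+O(|\theta|^4).
\]
So opposite arms follow the same Brownian motion, of variance $t/\sqrt2$, and adjacent arms follow independent ones.
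\end{example}

\section{Local behavior}
A permutation $\sigma$ with a root $i$ defines a total order on an interval of $\mathbb Z$ containing $0$: we put $j\prec k$ when $\sigma(i+j)<\sigma(i+k)$. A sequence of such orders converges if its restrictions to each $[-h,h]$ are eventually constant. Following Borga \cite{Borga}, we say that $\bm\sigma_n$ converges in the \emph{quenched Benjamini--Schramm sense} to a random measure $\bm\nu$ if the conditional law, given $\bm\sigma_n$, of the order with a uniform root converges in distribution to $\bm\nu$. This is equivalent to the joint convergence of the densities of all consecutive patterns to their probabilities under $\bm\nu$ \cite[Theorem 2.32]{Borga}.

Let $v$ be a column of a proper component $A$. Label the integers by cells of $v$, using the stationary sequence $\bm\Xi_v$ of Proposition \ref{prop:one}(d). Order two integers with different labels according to the heights of these cells. Order two integers with the same label increasingly or decreasingly, according to its sign. Let $\nu_v$ be the law of this order, and put
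\[
\nu_A=\sum_{v\text{ column of }A}w_v\,\nu_v .
\]
For a column with two equally likely cells in the monotone case, $\nu_v$ is the law of one of the four orders that appear in \cite{BS}.

\begin{theorem}\label{thm:local}
Jointly with Theorems \ref{thm:global} and \ref{thm:fluct}, the permutation $\bm\sigma_n$ converges in the quenched Benjamini--Schramm sense to $\bm\nu=\sum_A\bm m_A\nu_A$.
\end{theorem}

\begin{proof}
Fix a pattern $\pi$ of size $k$, and let $\nu_v(\pi)$ be the probability under $\nu_v$ that $1,\dots,k$ are ordered as $\pi$. All but a tight number of the intervals of $k$ positions lie within a single large column $v$. The pattern on such an interval is obtained from the corresponding factor of $X_v$ by the rule defining $\nu_v$. By Theorem \ref{thm:transfer}, the consecutive density of $\pi$ therefore differs from
\[
\sum_{A\in\bm J_n}\frac{\bm n_A}n\sum_{v\text{ column of }A}w_v\,\nu_v(\pi)
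\]
by a quantity tending to $0$ in probability. By \eqref{eq:sizes}, these sums converge to $\bm\nu(\pi)$ jointly in $\pi$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. In the next examples, $O_{k,l}$ is the matrix with $k$ rows and $l$ columns whose entries are all $1$.

\begin{example}\label{ex:beta}
Let $\C=\Grid(M)$, where $M$ is the direct sum of $a\ge1$ copies of $O_{2,2}$ and $b\ge1$ copies of $-O_{2,2}$. Every component has $\gamma_A=4$ and $\beta_A=1$. There is no seam, because the columns of different components are not interleaved. Hence $\bm m$ is Dirichlet with $a+b$ parameters equal to $\frac12$. A descent has probability $\frac14$ in a component of the first kind and $\frac34$ in one of the second. So the proportion of descents converges to $\frac14+\frac12\mathrm{Beta}(\frac b2,\frac a2)$. For $a=b=1$ this is a rescaled arcsine law.
\end{example}

\begin{example}\label{ex:exponent}
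Let $\C=\Grid(M)$, where $M$ is the direct sum of $O_{2,3}$ and $O_{1,6}$. Both components have growth rate $6$, their values of $\beta$ are $2$ and $0$, and there is no seam. The second component takes almost all the points, and has at most five descents. The first has $n^{\bm u+o(1)}$ points, of which asymptotically a quarter are descents. Hence the number of descents satisfies
\[
\frac{\log\operatorname{des}(\bm\sigma_n)}{\log n}\xrightarrow{\ d\ }\mathrm{Uniform}[0,1],
\]
although the permuton limit and the local limit are both deterministic.
\end{example}

\section{Concentration of pattern and consecutive pattern densities}\label{sec:conc}
Pattern densities are continuous functions of the permuton, and they determine it \cite{HKMRS}. So Theorems \ref{thm:global} and \ref{thm:local} give the joint convergence in distribution of all classical and consecutive pattern densities of $\bm\sigma_n$. We say that a family of densities \emph{concentrates} if all its limits are constant.

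Let $\mathcal L$ be the set of pairs $(M,m)$ with $m$ in the support of the law of $\bm m^J$ for some leading pair $(M,J)$. It is a finite union of simplices. Call a component $A$ of $M$ \emph{macroscopic} if $(M,\delta_A)\in\mathcal L$, where $\delta_A$ is the unit mass on $A$.

\begin{corollary}
Let $\C$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item The classical densities concentrate if and only if $\mu^{M,m}$ is constant on $\mathcal L$.
\item The consecutive densities concentrate if and only if $\nu_A$ is the same for all macroscopic components $A$.
\item If the classical densities concentrate, then so do the consecutive ones. The converse is false.
\end{enumerate}
In particular, both families concentrate in $\Grid(M)$ and in $\Geom(M)$ when $M$ is connected.
\end{corollary}

\begin{proof}
The law of $(\bm M,\bm m)$ has support $\mathcal L$. Part (1) follows because $\mu^{M,m}$ is continuous in $m$. Part (2) follows because $\sum_Am_A\nu_A$ is linear in $m$.

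For (3) it suffices to show that the permuton $\mu^{M,\delta_A}$ determines $\nu_A$. We have $\nu_A=\int_0^1\nu_{v(x)}\,dx$, where $v(x)$ is the column containing $x$. For almost every $x$, the vertical line at $x$ meets the support in one point for each cell of $v(x)$. The heights of these points and the slopes at them give the order and the signs of the cells.

In the monotone case, the conditional masses of these points are the numbers $p_{v(x)}(e)$, which determine the law of $\bm\Xi_{v(x)}$. In the geometric case, move repeatedly from these points to other points of the support along horizontal and vertical lines. Since $A$ is orientable, we reach exactly one point on each diagonal, and this recovers the graph $A$. The graph determines the law of $\bm\Xi_{v(x)}$. The reading direction does not matter, because a uniform trace is invariant in law under reversal.

For the converse, take two increasing cells in skew sum. The class consists of the cyclic shifts of the identity. Its permuton limit is random, while its local limit is the usual order on $\mathbb Z$.
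\end{proof}

\end{document}
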